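\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\half}{\tfrac12}
\newcommand{\ta}{\tilde a}
\newcommand{\tb}{\tilde b}
\newcommand{\tn}{\tilde n}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}

\title{A first-order solution of the Dirac oscillator\\ with a minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quesne and Tkachuk found the bound states of the three-dimensional Dirac oscillator
for Kempf's two-parameter commutation relations. We give a short proof of their
result, covering the energies, the normalized wavefunctions and the absence of bound
states for intermediate angular momenta. The radial operators act on powers of the
momentum by a two-term formula. This makes them diagonal between two Jacobi bases,
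and the energies follow on evaluating the same formula at a complex zero of the
deformation function. The three branches of the spectrum are obtained at once, with
no second-order equation, no supersymmetric hierarchy and no differentiation or
contiguity formula for Jacobi polynomials. The argument also shows that the list of
bound states is exhaustive, and it holds for deformations of any size.
\end{abstract}

%=====================================================================
\section{Introduction}

The Dirac oscillator (DO) goes back to It\^o, Mori and Carriere~\cite{ito} and owes
its name to Moshinsky and Szczepaniak~\cite{moshinsky}. Its Hamiltonian is linear in
both position and momentum, and its spectrum and wavefunctions are known in closed
form~\cite{moshinsky,benitez}. It is therefore a natural test for theories in which
quadratic corrections to the canonical commutation relations produce a minimal
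length~\cite{kmm,kempf}.

After the nonrelativistic oscillator had been solved in such
theories~\cite{kmm,chang}, Quesne and Tkachuk~\cite{qt} solved the three-dimensional
DO. They found one family of levels with $l=j+\half$ and two with $l=j-\half$, the
latter separated by a range of $j$ with no bound state of finite momentum
uncertainty. Their derivation squares the radial system, examines its zero modes and
builds a shape-invariant hierarchy of Hamiltonians. Two further factorizations reach
the other two families. The large components are then found by recursion, and the
small ones by a separate calculation with Jacobi polynomials for each family.

Stetsko~\cite{stetsko} carried this method over to the Snyder--de Sitter algebra.
Versions in one and two space dimensions have also been solved (see,
e.g.,~\cite{nouicer,boumali}). A shorter route in three dimensions is due to
Valtancoli~\cite{valtancoli}, who squares the equation and imports the solution of
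the deformed nonrelativistic oscillator for each component separately. Among the
algebras of~\cite{qt}, his treatment covers the Snyder case ($\beta=0$ below), where
the different ranges of $j$ do not arise.

Here we prove the full result of~\cite{qt} from the first-order equations alone. All
the levels come out as a single expression,
\[
  E^2=1+\beta_0\omega^2\left[\nu^2-(\mu+k)^2\right],
\]
where $\beta_0$ measures the deformation, $\mu$ and $k$ are the two coefficients of
the radial operators, and $\nu$ runs through an arithmetic progression.

We use a classical device from the theory of orthogonal polynomials: two mutually
adjoint operators that respect degrees map one orthogonal family onto another (see,
e.g.,~\cite{marriaga} for a recent use). The resulting relations~\eqref{eq:ladder}
are equivalent to known ladder relations for Jacobi polynomials~\cite{olver}, which
we do not assume. We also point out that, after a change of variables, the radial
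system is the eigenvalue problem for the planar Dunkl angular momentum. Genest,
Ismail, Vinet and Zhedanov~\cite{genest} solved that problem sector by sector through
second-order equations. The simplification offered here lies in the choice of
spanning functions, for which one formula, equation~\eqref{eq:key}, handles both
components and all the families.

Section~2 sets up the problem and derives the radial equations. Section~3 rules out
the intermediate values of $j$. The radial operators are diagonalized in section~4,
and the bound states are read off in section~5. The complete theorem is stated in
section~6, and section~7 concludes. The textbook facts on Jacobi polynomials that we
need are stated in the appendix.

%=====================================================================
\section{Deformed Dirac oscillator and radial equations}

With $\hbar=c=1$ and unit mass, the DO equation for the large and small components of
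$\psi=(\psi_1,\psi_2)$ is
\begin{equation}
  B^+\psi_2=(E-1)\psi_1,\qquad B^-\psi_1=(E+1)\psi_2,\qquad
  B^\pm=\bs\sigma\cdot(\bs P\pm\ii\omega\bs X),
  \label{eq:DO}
\end{equation}
where $\omega>0$ and $\bs\sigma$ denotes the Pauli matrices. Kempf's relations
$[X_i,P_j]=\ii[(1+\beta P^2)\delta_{ij}+\beta'P_iP_j]$, $[P_i,P_j]=0$ are realized in
momentum space by~\cite{chang}
\begin{equation}
  \bs P=\bs p,\qquad
  \bs X=\ii\left[(1+\beta p^2)\bs\nabla+\beta'\bs p\,(\bs p\cdot\bs\nabla)
  +\gamma\bs p\right],
\end{equation}
with $\gamma$ real. We assume only that $\beta,\beta'\ge0$ are not both zero, and put
\begin{equation}
  \beta_0=\beta+\beta',\qquad f=1+\beta_0p^2,\qquad \alpha=(\gamma-\beta')/\beta_0 .
\end{equation}
The measure in the scalar product is $f^{\alpha-1}d^3\bs p$. As in~\cite{kmm,qt}, a
\emph{bound state} is a nonzero solution of~\eqref{eq:DO} whose norm and
$\langle p^2\rangle$ are both finite.

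The angular variables are separated as in~\cite{qt}. The spin spherical harmonics
$\Y_{s,j,m}$, with $s=\pm\half$ and $l=j-s$, form an orthonormal basis of the
two-component functions on the sphere. With $K=\bs\sigma\cdot\bs L+1$,
$\bs L=-\ii\bs p\times\bs\nabla$ and $\sigma_p=\bs\sigma\cdot\bs p/p$, they
satisfy~\cite{rose}
\begin{equation}
  K\Y_{s,j,m}=k\Y_{s,j,m},\qquad \sigma_p\Y_{s,j,m}=-\Y_{-s,j,m},\qquad k=s(2j+1).
  \label{eq:k}
\end{equation}
Note that $k$ is a nonzero integer. The product rule for Pauli matrices gives
$\bs\sigma\cdot\bs\nabla=\sigma_p(\partial_p-\bs\sigma\cdot\bs L/p)$, and the
function $w=p^{-1}f^{-\alpha/2}$ obeys $fw'/w=-(1+\beta p^2)/p-\gamma p$. Hence
\begin{equation}
  w^{-1}B^\pm w=\sigma_p\left[p\mp\omega\left(f\partial_p
  -\frac{1+\beta p^2}{p}K\right)\right].
\end{equation}
Equation~\eqref{eq:DO} therefore decouples into partial waves
\begin{equation}
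  \psi_1=w\,u(p)\,\Y_{s,j,m},\qquad \psi_2=-w\,v(p)\,\Y_{-s,j,m},
  \label{eq:wave}
\end{equation}
for which it reads
\begin{equation}
  \omega D^+v=(E-1)u,\qquad \omega D^-u=(E+1)v,
  \label{eq:radial}
\end{equation}
where
\begin{equation}
  D^\pm=\mp f\frac{d}{dp}+\beta_0\mu p-\frac kp,\qquad
  \mu=\frac{1-\beta\omega k}{\beta_0\omega}.
  \label{eq:D}
\end{equation}

The radial scalar product is $\langle u|v\rangle=\int_0^\infty u^*v\,dp/f$. The
squared norm and $\langle p^2\rangle$ are sums over partial waves, so we may fix $s$,
$j$ and $m$. Since $(1+p^2)/f$ lies between two positive constants, a nonzero
solution of~\eqref{eq:radial} is a bound state exactly when
\begin{equation}
  u,v\in L^2,
  \label{eq:bound}
\end{equation}
where $L^2$ always refers to the \emph{unweighted} measure $dp$ on $(0,\infty)$.

%=====================================================================
\section{\boldmath Absence of bound states for $|\mu|\le\frac12$}

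Let $(u,v)$ be any nonzero solution of~\eqref{eq:radial}, and let $\rho=|u|^2+|v|^2$.
By uniqueness for linear differential systems, $\rho$ never vanishes. Solving
\eqref{eq:radial} for $u'$, $v'$ and using $f\ge\beta_0p^2$, we get
\begin{equation}
  |\rho'|\le\left(\frac{2|\mu|}{p}+\frac{C}{p^2}\right)\rho\qquad(p\ge1)
\end{equation}
for some constant $C>0$. Thus $p^{2|\mu|}e^{-C/p}\rho$ is nondecreasing, and
$\rho(p)\ge e^{-C}\rho(1)\,p^{-2|\mu|}$ for $p\ge1$. If $|\mu|\le\half$, this
contradicts~\eqref{eq:bound}, whatever the value of $E$.

From now on $|\mu|>\half$, and $\epsilon=\sgn\mu$.

%=====================================================================
\section{Diagonal form of the radial operators}

\subsection{Two orthonormal bases}

For $a,b>-1$, the Jacobi functions
\begin{equation}
  \phi_n^{(a,b)}(p)=A^{(n)}(a,b)\,p^{b+\frac12}f^{-\frac12(a+b+1)}
  P_n^{(a,b)}(1-2/f),\qquad n=0,1,2,\ldots,
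  \label{eq:phi}
\end{equation}
with the positive constants~\eqref{eq:A}, form an orthonormal basis for the radial
scalar product (see the appendix). We put $\phi_{-1}^{(a,b)}=0$ and, for $n\ge0$,
\begin{equation}
\begin{aligned}
  u_n&=\phi_n^{(a,b)}, &\qquad a&=|\mu|-\tfrac\epsilon2, &\qquad b&=|k|-s,\\
  v_n&=\phi_{\tn}^{(\ta,\tb)}, & \ta&=|\mu|+\tfrac\epsilon2, & \tb&=|k|+s,
  \qquad \tn=n-s-\tfrac\epsilon2 .
\end{aligned}
\label{eq:bases}
\end{equation}
By~\eqref{eq:D}, $k$ and $\mu$ are never both negative. So $\tn=n-1$ if both are
positive, and $\tn=n$ otherwise. The $u_n$ thus form an orthonormal basis, and so do
the nonzero $v_n$. The shift in $\tn$ is chosen to make the number
\begin{equation}
  \nu=a+b+1+2n=\ta+\tb+1+2\tn=|\mu|+|k|+n+\tn+1
  \label{eq:nu}
\end{equation}
the same for $u_n$ and $v_n$.

\subsection{\boldmath Action of $D^\pm$ on powers of $p$}

Let $U_n$ and $V_n$ be the spans of $u_0,\ldots,u_n$ and of $v_0,\ldots,v_n$. The
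polynomials of degree at most $n$ in $1/f$ are $f^{-n}$ times the polynomials of
degree at most $n$ in $p^2$. Both spaces are therefore spanned by functions
$p^rf^{-\nu/2}$, where $r$ runs in steps of two
\[
  \text{from } b+\half \text{ to } \nu-a-\half \text{ for } U_n,\qquad
  \text{from } \tb+\half \text{ to } \nu-\ta-\half \text{ for } V_n .
\]
In other words, the consecutive integers
\begin{equation}
  r=|k|,\ |k|+1,\ \ldots,\ \nu-|\mu|
  \label{eq:chain}
\end{equation}
belong alternately to the two spaces. The first belongs to $U_n$ if $k>0$ and to
$V_n$ if $k<0$. The last belongs to $U_n$ if $\mu>0$ and to $V_n$ if $\mu<0$.

One differentiation gives the formula on which the proof rests:
\begin{equation}
  D^\pm\bigl(p^rf^{-\nu/2}\bigr)=
  \Bigl\{-(k\pm r)\,p^{r-1}+\beta_0\bigl[\mu\pm(\nu-r)\bigr]\,p^{r+1}\Bigr\}f^{-\nu/2}.
  \label{eq:key}
\end{equation}
Apply $D^-$ to $U_n$ and $D^+$ to $V_n$. Each exponent moves to its two neighbours.
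At either end of~\eqref{eq:chain}, the term that would leave the list has coefficient
zero. Hence
\begin{equation}
  D^-U_n\subset V_n,\qquad D^+V_n\subset U_n .
  \label{eq:flag}
\end{equation}

\subsection{Adjointness and ladder relations}

Suppose that $u$, $v$ are smooth, and that $u$, $v$, $D^-u$, $D^+v$ and at least one
of $u/p$, $v/p$ lie in $L^2$. Then
\begin{equation}
  \langle v|D^-u\rangle=\langle D^+v|u\rangle .
  \label{eq:adj}
\end{equation}
Indeed, $(v^*u)'=[v^*D^-u-(D^+v)^*u]/f$ is integrable, so $v^*u$ has limits at $0$
and $\infty$. Both limits vanish because $v^*u/p$ is integrable.

By~\eqref{eq:chain}, the elements of $U_n$ and $V_n$ are $O(p)$ at zero and
$O(p^{-|\mu|})$ at infinity. They lie in $L^2$, as do their quotients by $p$,
so~\eqref{eq:adj} applies to them. By~\eqref{eq:flag} and~\eqref{eq:adj}, $D^-u_n$
lies in $V_n$ and is orthogonal to $v_0,\ldots,v_{n-1}$. Likewise $D^+v_n$ lies in
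$U_n$ and is orthogonal to $u_0,\ldots,u_{n-1}$. Therefore
\begin{equation}
  D^-u_n=c_nv_n,\qquad D^+v_n=c_nu_n,
  \label{eq:ladder}
\end{equation}
with the same real constant $c_n=\langle v_n|D^-u_n\rangle=\langle D^+v_n|u_n\rangle$.

\subsection{\boldmath Evaluation at a zero of $f$}

We claim that
\begin{equation}
  c_n=\epsilon\sqrt{\beta_0\left[\nu^2-(\mu+k)^2\right]} .
  \label{eq:c}
\end{equation}
If $\tn=-1$, then $v_n=0$ and $\nu=\mu+k$, so both sides vanish. Otherwise
$\nu>|\mu+k|$ by~\eqref{eq:nu}. For a function $R=q(p)f^{-\nu/2}$ with $q$ a
polynomial, let $\Lambda(R)=q(\ii/\sqrt{\beta_0})$. At this zero of $f$ we have
$-1/p=\beta_0p=\ii\sqrt{\beta_0}$, so $r$ cancels between the two coefficients
in~\eqref{eq:key}:
\begin{equation}
  \Lambda(D^\pm R)=\ii\sqrt{\beta_0}\,(\mu+k\pm\nu)\,\Lambda(R).
  \label{eq:Lambda}
\end{equation}
Only the leading coefficient of the Jacobi polynomial, which is positive, contributes
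to $f^nP_n^{(a,b)}(1-2/f)$ at $f=0$. Thus $\Lambda(u_n)$ is a positive multiple of
$\ii^{b+1/2}(-1)^n=\ii^{\nu-a-1/2}$, and similarly $\Lambda(v_n)$ is a positive
multiple of $\ii^{\nu-\ta-1/2}$. Since $\ta-a=\epsilon$, we may write
$\Lambda(v_n)=-\ii\epsilon t\,\Lambda(u_n)$ with $t>0$. Applying $\Lambda$ to the two
relations~\eqref{eq:ladder} gives
\[
  c_n=\epsilon\sqrt{\beta_0}\,(\nu-\mu-k)/t,\qquad
  c_n=\epsilon\sqrt{\beta_0}\,(\nu+\mu+k)\,t .
\]
Either equation fixes the sign of $c_n$, and their product proves~\eqref{eq:c}.

%=====================================================================
\section{Energy spectrum and radial wavefunctions}

Let $(u,v)$ be a bound state, and put $x_n=\langle u_n|u\rangle$,
$y_n=\langle v_n|v\rangle$. By~\eqref{eq:radial} and~\eqref{eq:bound},
relation~\eqref{eq:adj} applies to the pairs $(u_n,v)$ and $(u,v_n)$. The scalar
products of the two equations~\eqref{eq:radial} with $u_n$ and $v_n$, respectively,
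then give
\begin{equation}
  \begin{pmatrix}1&\omega c_n\\ \omega c_n&-1\end{pmatrix}
  \begin{pmatrix}x_n\\ y_n\end{pmatrix}
  =E\begin{pmatrix}x_n\\ y_n\end{pmatrix}.
  \label{eq:matrix}
\end{equation}
The bases being complete, some pair $(x_n,y_n)$ is nonzero, and so
$E^2=1+\omega^2c_n^2$. As $c_n^2$ increases strictly with $n$, there is only one such
$n$. Hence $(u,v)=(x_nu_n,y_nv_n)$. Conversely, by~\eqref{eq:ladder}, every nonzero
pair of functions of this form whose coefficients obey~\eqref{eq:matrix} is a bound
state. The corresponding $\psi$ is smooth at $\bs p=0$ too, since each component is a
solid harmonic times a smooth function of $p^2$.

If $\tn=-1$, then $v=0$, $x_n\ne0$ and $c_n=0$, so $E=1$. In every other case
$c_n\ne0$, and each sign of $E$ gives one state, with $y_n/x_n=\omega c_n/(E+1)$.
Normalizing by $|x_n|^2+|y_n|^2=1$, we find in all cases, up to a phase,
\begin{equation}
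  u=\sqrt{\frac{E+1}{2E}}\;\phi_n^{(a,b)},\qquad
  v=\epsilon\,\sgn(E)\sqrt{\frac{E-1}{2E}}\;\phi_{\tn}^{(\ta,\tb)} .
  \label{eq:uv}
\end{equation}

%=====================================================================
\section{Final results}

Sections 2--5 prove the following statement.

\medskip\noindent
\textbf{Theorem.} {\itshape Let $\omega>0$, $\beta,\beta'\ge0$ and
$\beta_0=\beta+\beta'>0$. Fix $s$, $j$, $m$, and put $k=s(2j+1)$ and
$\mu=(1-\beta\omega k)/(\beta_0\omega)$. If $|\mu|\le\half$, there is no bound state.
If $|\mu|>\half$ and $\epsilon=\sgn\mu$, the bound-state energies are exactly
\begin{equation}
  E=\pm\sqrt{1+\beta_0\omega^2\left[\nu^2-(\mu+k)^2\right]},\qquad
  \nu=|\mu|+|k|+2n+1-s-\tfrac\epsilon2,
  \label{eq:E}
\end{equation}
with $n=0,1,2,\ldots$, except that the minus sign is excluded when $s=\half$,
$\epsilon=1$ and $n=0$. Each energy carries one normalized state, up to a phase. It
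is given by \eqref{eq:wave} and \eqref{eq:uv}, with the functions \eqref{eq:phi} and
the parameters \eqref{eq:bases}.}

\medskip
It remains to put this in the form given in~\cite{qt}. For $s=\half$, the conditions
$\mu>\half$, $|\mu|\le\half$ and $\mu<-\half$ become, respectively,
\begin{equation}
\begin{aligned}
  &\text{small } j: && 2\beta\omega j<2-2\beta\omega-\beta'\omega,\\
  &\text{intermediate } j: && 2-2\beta\omega-\beta'\omega\le2\beta\omega j
     \le2+\beta'\omega,\\
  &\text{very large } j: && 2\beta\omega j>2+\beta'\omega .
\end{aligned}
\end{equation}
For $s=-\half$, $\mu$ is positive, and $\mu>\half$ means
$\beta'\omega<2+2\beta\omega j$. This holds for all $j$ when $\beta'\omega<2$, and in
particular for the small deformations considered in~\cite{qt}.

For small $j$, very large $j$ and $s=-\half$, the quantity
$\tfrac14[\nu^2-(\mu+k)^2]$ factorizes as $n(n+\mu+k)$, $(n+j+1)(n+\half-\mu)$ and
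$(n+j+1)(n+\half+\mu)$, respectively. Inserting $\mu$ and $k$, we obtain
\begin{equation}
  \frac{E^2-1}{4\omega}=
  \begin{cases}
    n\left[1+\beta\omega n+\beta'\omega(n+j+\half)\right],
      & s=\half,\ j\text{ small},\\[3pt]
    (n+j+1)\left[-1+\beta\omega(n+j+1)+\beta'\omega(n+\half)\right],
      & s=\half,\ j\text{ very large},\\[3pt]
    (n+j+1)\left[1+\beta\omega(n+j+1)+\beta'\omega(n+\half)\right],
      & s=-\half .
  \end{cases}
  \label{eq:three}
\end{equation}
This is the spectrum in section~7 of~\cite{qt}. The radial functions $R_1$ and $R_2$
given there are our $u$ and $-v$, with the same normalization and relative sign.

The qualitative features follow at once. The energy $E=-1$ never occurs. The energy
$E=1$, which signals unbroken supersymmetry, occurs exactly for $s=\half$ and small
$j$. As $\beta,\beta'\to0$, equation~\eqref{eq:three} gives the conventional levels,
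which depend only on $n$ for $s=\half$ and only on $n+j$ for $s=-\half$. These
degeneracies are lifted by the terms in $\beta'$, apart from the level $E=1$, which
all small $j$ continue to share.

%=====================================================================
\section{Conclusion}

In each partial wave that supports bound states, the deformed DO splits into the
$2\times2$ blocks~\eqref{eq:matrix}, with at most one unpaired state.
Formula~\eqref{eq:key} supplies both this splitting and the entries of the blocks. It
replaces the zero-mode analysis, the shape-invariant hierarchy, the two
re-factorizations, the recursion for the large components and the three calculations
of the small components in~\cite{qt}. The three branches of the spectrum are the
three possible sign patterns of $(k,\mu)$ in~\eqref{eq:E}.

The proof also gives slightly more than the original one. It starts from an arbitrary
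solution of the radial system, so it shows that no bound state has been missed. In
particular, the intermediate range of $j$ is excluded for every solution and every
energy, and its two endpoints are excluded as well. The assumptions $\beta\omega\ll1$
and $\beta'\omega\ll1$ are not needed.

%=====================================================================
\section*{Appendix. Orthonormality of the Jacobi functions}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

For $a,b>-1$, the Jacobi polynomial $P_n^{(a,b)}(z)$ is real, of degree $n$, and has
a positive leading coefficient. These polynomials form a complete orthogonal system
on $(-1,1)$ for the weight $(1-z)^a(1+z)^b$, with squared norms
\[
  \frac{2^{a+b+1}\,\Gamma(a+n+1)\,\Gamma(b+n+1)}{(a+b+2n+1)\,n!\,\Gamma(a+b+n+1)}
\]
(see~\cite{szego}, theorem~3.1.5 and equations (4.3.3) and (4.21.6)). We use only
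positive values of $a$ and $b$, and no other property of these polynomials.

The substitution $z=1-2/f=(\beta_0p^2-1)/(\beta_0p^2+1)$ maps $(0,\infty)$ onto
$(-1,1)$, and
\[
  p^{2b+1}f^{-(a+b+1)}\,\frac{dp}{f}
  =\frac{(1-z)^a(1+z)^b\,dz}{2^{a+b+2}\,\beta_0^{\,b+1}} .
\]
The functions~\eqref{eq:phi} therefore form an orthonormal basis when
\begin{equation}
  A^{(n)}(a,b)=\left(\frac{2\beta_0^{\,b+1}(a+b+2n+1)\,n!\,\Gamma(a+b+n+1)}
  {\Gamma(a+n+1)\,\Gamma(b+n+1)}\right)^{1/2}.
  \label{eq:A}
\end{equation}

%=====================================================================
\end{document}
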